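\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}

\title{A Short Proof of the Epidemic Threshold for Two Infections\\ with Mutually Exclusive Immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The IRIR process is a continuous-time Markov chain in which two infections spread on a graph and a recovered vertex is protected only against the infection it had last. Klodt and Krejca located its epidemic threshold. Their main result says that, above the threshold and on sufficiently jumbled graphs with $n$ vertices, the process survives for time $\exp(\Omega(n/\ln n))$ with high probability. The proof builds a potential in three stages and requires lengthy estimates.

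We give a self-contained proof of about a page and a half. It yields the stronger bound $\exp(\Omega(n))$ under a weaker assumption on the graph, which Erd\H{o}s--R\'enyi graphs of large constant average degree already satisfy. We also include a short proof of fast extinction below the threshold.

The idea is to group each infection with the vertices susceptible to it. Only recoveries change the sizes of the two groups. Using their squared imbalance in the potential makes the drift, up to small errors, minus a sum of two squares, one of which is large whenever an infection is rare.
\end{abstract}

\section{Introduction}

A basic question about an infection process on a finite graph is its \emph{survival time}, the time at which the last infected vertex disappears. For many processes that allow reinfection, this time jumps from short to extremely long when the infection rate passes an \emph{epidemic threshold}. Examples on well-connected graphs are the SIS process~\cite{GMT05} and the SIRS process~\cite{FGKKP24}. Immunity makes long survival harder to prove, since a rare infection may keep shrinking while it waits for susceptible vertices to return.

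Klodt and Krejca~\cite{KK26} introduced a model with two infections, the \emph{IRIR process}. Infection $j\in\{1,2\}$ crosses edges at rate $\lambda_j$ and heals at rate $\varrho_j$, after which the vertex is susceptible to the other infection only. For $n$ vertices and edge density $p$, they showed that the threshold is at
\[
\frac{\varrho_1}{\lambda_1p}+\frac{\varrho_2}{\lambda_2p}=n .
\]
Here, the recovery rates are constant and the infection rates are of order $1/(pn)$. If the left side is smaller than $n$ by a constant factor and both infections start with linear size, the process survives with high probability for time $\exp(\Omega(n/\ln n))$ on every $(p,pn/k)$-jumbled graph with $k\in\omega(\ln n)$. If it is larger by a constant factor, the expected survival time on perfectly mixed graphs is $O(n\ln n)$. The first statement is their main result and takes up almost all of their analysis.

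\paragraph{Our Contribution}
We prove this main result with one potential, one drift computation, and one application of Dynkin's formula. No statement of~\cite{KK26} is used.

\textbf{A simpler potential.}
Klodt and Krejca start from a Lyapunov function with one logarithmic term for each of the four vertex states. This function blows up when few vertices are recovered, so they first shift two of its terms. Its derivative also vanishes on a line that reaches the configurations in which an infection is extinct, so they then perturb it by ratios of logarithms. The perturbation causes the long derivative and discretization estimates, the case distinction in the drift bound, and the loss of a factor $\ln n$.

We replace both terms for the recovered states by a single square. The resulting function has neither defect, and both repairs become unnecessary.

\textbf{The epidemic threshold.}
Our potential has constant negative drift per transition near extinction, which absorbs small constant errors in the edge counts. We therefore treat perfectly mixed and jumbled graphs at once, and we do so directly in continuous time. The outcome is survival for time $\exp(\Omega(n))$ as soon as $k$ exceeds a constant (Theorem~\ref{thm:main}), which contains the result of~\cite{KK26} (Corollary~\ref{cor:jumbled}). For Erd\H{o}s--R\'enyi graphs, the required average degree drops from $\omega(\ln^2 n)$ to a constant (Corollary~\ref{cor:er}). Below the threshold, we obtain an expected survival time of $O(n)$ (Theorem~\ref{thm:fast}).

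\paragraph{Outline}
Section~\ref{sec:related} names the sources of our ingredients, and Section~\ref{sec:prelim} fixes the model and the notation. Section~\ref{sec:bounds} states the results and explains the potential. Section~\ref{sec:outlook} lists open questions. The proofs are in the appendix, where Appendices~\ref{app:potential} and~\ref{app:main} together form the entire proof of Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

We separate earlier results on the process from earlier uses of our methods.

\textbf{The IRIR process and its relatives.}
The model, its equilibrium, and its threshold are due to Klodt and Krejca~\cite{KK26}, and we are aware of no other proof of their theorem. Their approach extends that of Friedrich et al.~\cite{FGKKP24}, who turned a Lyapunov function of Korobeinikov and Wake~\cite{KW02} into a proof of exponential survival for SIRS on expanders. We keep the overall plan of these two articles, which is to pass from a mean-field Lyapunov function to a drift bound. Our proof of fast extinction is a continuous-time version of the one in~\cite{KK26}.

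For SIRS, other methods exist. Lam and Nguyen~\cite{LN26} obtain exponential survival on sparse random graphs by comparison with a monotone process. In homogeneous populations, extinction times can be studied through large deviations~\cite[Section~4.2]{BP18}. That theory treats the numbers of vertices in each state as a Markov chain, which in general they are not on a jumbled graph.

\textbf{Origins of our analysis.}
The term $x-x^*\ln x$ goes back to Volterra and is also used for the infected states in~\cite{KK26}. Combining such terms with squares is a known device for deterministic epidemic models. See O'Regan et al.~\cite{OKKOP10} for SIRS, and the survey~\cite{CCSS23}. Exponentiating a potential with negative drift and bounded steps is the method of Hajek~\cite{Haj82}. What we add is the coordinate in which the logarithmic--quadratic form works for IRIR, and the observation that the resulting function needs no further adjustment.

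\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
Graphs are finite, undirected, and loopless, and they have $n$ vertices. Edges carry non-negative weights, which equal $1$ in an unweighted graph. We write $e(U)$ for the total weight of the edges inside a vertex set $U$, and $e(U,W)$ for the total weight between disjoint sets $U$ and $W$. A \emph{constant} does not depend on $n$, the graph, or its density.

\paragraph{The IRIR process.}
A \emph{configuration} is a partition of the vertices into infected sets $I_1',I_2'$ and recovered sets $R_1',R_2'$, whose sizes are $I_1,I_2,R_1,R_2$. Given infection rates $\lambda_1,\lambda_2\in\R_{>0}$, recovery rates $\varrho_1,\varrho_2\in\R_{>0}$, and an initial configuration, the IRIR process $(C_t)_{t\ge0}$ is the Markov chain with the following transitions for $j\in\{1,2\}$.
\begin{itemize}
\item \textbf{Infection of type $j$.} Each vertex $v\in R_{3-j}'$ moves to $I_j'$ at rate $\lambda_j\,e(I_j',\{v\})$.
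\item \textbf{Recovery of type $j$.} Each vertex of $I_j'$ moves to $R_j'$ at rate $\varrho_j$.
\end{itemize}
The survival time $T$ is the first time at which $I_1=I_2=0$. We denote the fractions of vertices that carry infection $j$ and that are susceptible to it by
\[
x_j=I_j/n\qquad\text{and}\qquad s_j=R_{3-j}/n .
\]

\paragraph{Mixed and jumbled graphs.}
Let $p\in(0,1]$ and $\gamma\ge0$. We call a graph \emph{$(p,\gamma)$-mixed} if all disjoint vertex sets $U,W$ satisfy
\[
\bigl|e(U,W)-p|U||W|\bigr|\le\gamma pn^2 .
\]
The \emph{perfectly mixed} graphs of~\cite{KK26} are the case $\gamma=0$. A graph is \emph{$(p,\alpha)$-jumbled}~\cite{Tho87} if $|e(U)-p\binom{|U|}{2}|\le\alpha|U|$ for all $U$. Every $(p,pn/k)$-jumbled graph is $(p,2/k)$-mixed (Lemma~\ref{lem:jumbled}).

The \emph{effective infection rates} are $\lambda_j^*=\lambda_jp$. If $\lambda_j^*=c_j/n$ and the graph is $(p,\gamma)$-mixed, the total rates of infections and of recoveries of type $j$ are, respectively,
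\begin{equation}\label{eq:rates}
nc_j(x_js_j+\xi_j)\quad\text{with }|\xi_j|\le\gamma,\qquad\text{and}\qquad n\varrho_jx_j .
\end{equation}
The error $\xi_j$ depends on the configuration. Our drift computations use nothing else about the graph.

\paragraph{Drift analysis.}
Let $r(C,C')$ be the transition rate from $C$ to $C'$. The \emph{drift} of a real function $f$ of the configuration is
\[
\D f(C)=\sum_{C'\ne C}r(C,C')\bigl(f(C')-f(C)\bigr).
\]
We use the following textbook identity, which is \cite[Chapter~4, Proposition~1.7]{EK86} combined with optional stopping.

\begin{theorem}[Dynkin's formula]\label{thm:dynkin}
Let $(C_t)_{t\ge0}$ be a continuous-time Markov chain with finitely many states and a fixed initial state. For every real function $f$ of the state, every stopping time $\tau$, and every $t\in\R_{\ge0}$,
\[
\E[f(C_{t\wedge\tau})]=f(C_0)+\E\Bigl[\int_0^{t\wedge\tau}\D f(C_u)\,\mathrm{d}u\Bigr].
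\]
\end{theorem}

\section{Bounds on the Survival Time}\label{sec:bounds}

For $\lambda_j^*=c_j/n$, the threshold is at $\varrho_1/c_1+\varrho_2/c_2=1$. Our main theorem gives exponential survival on its supercritical side.

\begin{theorem}\label{thm:main}
Let $\varrho_1,\varrho_2,c_1,c_2,\varepsilon\in\R_{>0}$ satisfy $\varrho_1/c_1+\varrho_2/c_2<1$. There are $\gamma,\theta\in(0,1]$ and $n_0$, depending only on these five numbers, with the following property. Let $p\in(0,1]$, and consider an IRIR process on a $(p,\gamma)$-mixed graph with $n\ge n_0$ vertices, recovery rates $\varrho_j$, and effective infection rates $\lambda_j^*=c_j/n$. If initially $I_1,I_2\ge\varepsilon n$, then for all $t\in\R_{\ge0}$,
\[
\Pr[T\le t]\le(1+nt)\,\mathrm{e}^{-\theta n}.
\]
\end{theorem}

The main result of Klodt and Krejca is a direct consequence.

\begin{corollary}[{\cite[Section~4]{KK26}}]\label{cor:jumbled}
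Let $\varrho_1,\varrho_2,c_1,c_2,c,\varepsilon\in\R_{>0}$ be constants, let $k\in\omega(\ln n)$, and let $p=p(n)\in(0,1]$. Consider an IRIR process on a $(p,pn/k)$-jumbled graph with recovery rates $\varrho_j$ and effective infection rates $\lambda_j^*=c_j/n$. Suppose that $\varrho_1/\lambda_1^*+\varrho_2/\lambda_2^*<(1-c)n$ and that initially $I_1,I_2\ge\varepsilon n$. Then, for some constant $c_T\in\R_{>0}$ and all large $n$,
\[
\Pr\Bigl[T\le\exp\Bigl(\frac{c_Tn}{8\ln n}\Bigr)\Bigr]\le2\exp\Bigl(-\frac{c_Tn}{2\ln n}\Bigr).
\]
\end{corollary}

Since $\gamma$ is a constant, Theorem~\ref{thm:main} also applies to sparse random graphs.

\begin{corollary}\label{cor:er}
Fix the constants of Theorem~\ref{thm:main}, and let $n\ge n_0$ and $pn\ge4/\gamma^2$. With probability at least $1-2(3/\mathrm{e}^2)^n$, the graph $G(n,p)$ is such that the bound of Theorem~\ref{thm:main} holds for every initial configuration with $I_1,I_2\ge\varepsilon n$.
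\end{corollary}

On the other side of the threshold, the process dies out quickly.

\begin{theorem}\label{thm:fast}
Let $\varrho_1,\varrho_2,c_1,c_2\in\R_{>0}$ be constants with $\varrho_1/c_1+\varrho_2/c_2>1$. Consider an IRIR process on a perfectly mixed graph with recovery rates $\varrho_j$, effective infection rates $\lambda_j^*=c_j/n$, and any initial configuration. Then one of the infections dies out within expected time $O(\ln n)$, and $\E[T]\in O(n)$.
\end{theorem}

\paragraph{Proof overview.}
For Theorem~\ref{thm:main}, we need a potential that is large only when an infection is rare and that has negative drift in all such configurations. Section~\ref{sec:derive} shows how to find it, and Section~\ref{sec:apply} shows how it is used. Both serve as motivation, and the proofs in the appendix do not rely on them.

\subsection{Deriving the Potential}\label{sec:derive}

Let $a_j=\varrho_j/c_j$. In the mean-field approximation, $\dot x_j=c_jx_j(s_j-a_j)$. The equilibrium has $s_j=a_j$ and $x_j=x_j^*$, where $x_1^*+x_2^*=1-a_1-a_2$ and $\varrho_1x_1^*=\varrho_2x_2^*$.

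Let \emph{group $j$} consist of the vertices that carry infection $j$ or are susceptible to it. Its excess over the equilibrium is $z_j=(x_j+s_j)-(x_j^*+a_j)$. The two groups partition the graph, so $z_2=-z_1$. A vertex stays in its group when it is infected and switches groups when it recovers. Hence
\[
\dot x_j=c_jx_j\bigl(z_j-(x_j-x_j^*)\bigr)\qquad\text{and}\qquad\dot z_1=\varrho_2x_2-\varrho_1x_1 .
\]
Each infection thus follows a logistic equation with the moving target $x_j^*+z_j$. The usual Lyapunov function for such an equation satisfies
\[
\frac{\mathrm{d}}{\mathrm{d}t}\,a_j(x_j-x_j^*\ln x_j)=\varrho_j(x_j-x_j^*)z_j-\varrho_j(x_j-x_j^*)^2 .
\]
Summed over $j$, the first terms on the right give $-z_1\dot z_1$. Adding $z_1^2/2$ to the potential cancels them and leaves the derivative
\[
-\varrho_1(x_1-x_1^*)^2-\varrho_2(x_2-x_2^*)^2 .
\]
This expression also vanishes on a line, but on that line both infections have their equilibrium size. It is bounded away from zero when an infection is rare, whatever the recovered sets are.

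\subsection{Applying the Drift Bound}\label{sec:apply}

As long as both infections have linear size, discrete steps and imperfect mixing change the derivative above by only $O(\gamma+1/n)$ (Lemma~\ref{lem:drift}). A suitable exponential $Y$ of the potential then has non-positive drift when an infection is rare, and it is at most $1$ when neither is. Thus the expectation of $Y$ grows at most linearly in time. Before an infection can die out, $Y$ has to reach $\mathrm{e}^{\theta n}$, and Markov's inequality gives Theorem~\ref{thm:main}.

\section{Outlook}\label{sec:outlook}

Klodt and Krejca also propose a process with three or more infections. There, a recovered vertex is susceptible to several infections, so our groups overlap and the cancellation above does not carry over as it stands. Finding a replacement would be a natural step toward a rigorous analysis of that process.

For two infections, our argument does not determine the best constant $\theta$, and it does not cover starts with few infected vertices. We also do not claim that the bound $O(n)$ in Theorem~\ref{thm:fast} is tight. It comes entirely from the final phase, in which the remaining infection is an ordinary SIR process.

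\appendix

\section{Mathematical Tools}

The two facts in this section are needed only for the corollaries.

\begin{lemma}\label{lem:jumbled}
Every $(p,pn/k)$-jumbled graph is $(p,2/k)$-mixed.
\end{lemma}

\begin{proof}
For disjoint $U,W$, we have $e(U,W)=e(U\cup W)-e(U)-e(W)$ and $|U||W|=\binom{|U\cup W|}{2}-\binom{|U|}{2}-\binom{|W|}{2}$. The three errors sum to at most $(pn/k)\cdot2(|U|+|W|)\le2pn^2/k$.
\end{proof}

\begin{theorem}[{Chernoff bound, \cite[Theorem~2.1]{JLR00}}]\label{thm:chernoff}
If $X$ is binomial with mean $\mu$ and $u\in\R_{>0}$, then $\Pr[|X-\mu|\ge u]\le2\exp\bigl(-u^2/(2\mu+2u/3)\bigr)$.
\end{theorem}

\section{The Potential and Its Drift}\label{app:potential}

We fix rates as in Theorem~\ref{thm:main} and define the potential.

\begin{definition}\label{def:potential}
For $j\in\{1,2\}$, let
\[
a_j=\frac{\varrho_j}{c_j},\qquad
x_j^*=(1-a_1-a_2)\frac{\varrho_{3-j}}{\varrho_1+\varrho_2},\qquad
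z_j=(x_j+s_j)-(x_j^*+a_j).
\]
For configurations with $x_1,x_2>0$, let
\[
\Phi=n\Bigl(\frac{z_1^2}{2}+\sum_{j=1}^2a_j(x_j-x_j^*\ln x_j)\Bigr)
\qquad\text{and}\qquad
Q=\sum_{j=1}^2\varrho_j(x_j-x_j^*)^2 .
\]
\end{definition}

The numbers $a_1,a_2,x_1^*,x_2^*$ are positive and sum to $1$, and also $x_1+s_1+x_2+s_2=1$. In particular, $|z_j|\le1$, and we have
\begin{equation}\label{eq:balance}
z_1+z_2=0\qquad\text{and}\qquad\varrho_1x_1^*=\varrho_2x_2^* .
\end{equation}

\begin{lemma}\label{lem:drift}
For each $\eta\in(0,1)$, there is a $K\ge1$, depending only on $\eta,\varrho_1,\varrho_2,c_1,c_2$, with the following property. Let the graph be $(p,\gamma)$-mixed with $\gamma\le1$ and $n\ge2/\eta$. In every configuration with $x_1,x_2\ge\eta$, the total transition rate is at most $Kn$, each transition changes $\Phi$ by at most $K$ in absolute value, and
\[
\D\Phi\le n\,(-Q+K\gamma+K/n).
\]
\end{lemma}

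\begin{proof}
All implicit constants depend only on $\eta,\varrho_1,\varrho_2,c_1,c_2$. The total rate is $O(n)$ by~\eqref{eq:rates}.

An infection of type $j$ raises $x_j$ by $1/n$ and leaves $z_j$ unchanged. A recovery of type $j$ lowers both $x_j$ and $z_j$ by $1/n$. Neither changes $x_{3-j}$. The function $x\mapsto a_j(x-x_j^*\ln x)$ has derivative $g_j=a_j(x_j-x_j^*)/x_j=O(1)$ at $x_j$, and its second derivative is bounded on $[\eta/2,\infty)$. Since $z_1^2=z_j^2$, Taylor's theorem shows that the two transitions change $\Phi$ by
\[
g_j+O(1/n)\qquad\text{and}\qquad-g_j-z_j+O(1/n),
\]
respectively. Both changes are $O(1)$. Weighting them by the rates~\eqref{eq:rates} gives
\[
\frac{\D\Phi}{n}=\sum_{j=1}^2\bigl[c_jx_j(s_j-a_j)g_j-\varrho_jx_jz_j\bigr]+O(\gamma+1/n).
\]
We have $c_jx_jg_j=\varrho_j(x_j-x_j^*)$ and $s_j-a_j=z_j-(x_j-x_j^*)$. Hence the $j$-th bracket equals
\[
\varrho_j(x_j-x_j^*)\bigl(z_j-(x_j-x_j^*)\bigr)-\varrho_jx_jz_j
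=-\varrho_j(x_j-x_j^*)^2-\varrho_jx_j^*z_j .
\]
By~\eqref{eq:balance}, the two terms $\varrho_jx_j^*z_j$ sum to $0$, so the brackets sum to $-Q$.
\end{proof}

\section{Bounding the Survival Times}

\subsection{Exponential survival}\label{app:main}

We now turn the drift bound into a tail bound for $T$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\varepsilon$ only weakens the assumption on the initial configuration, so let $\varepsilon\le\min\{x_1^*,x_2^*\}/2$. Put $M=2+\ln(1/\varepsilon)$ and $q=\varepsilon^2\min\{\varrho_1,\varrho_2,1\}$. Choose $\eta\in(0,\varepsilon)$ such that $a_jx_j^*\ln(1/\eta)\ge M+1$ for both $j$. As all terms of $\Phi$ are non-negative, Definition~\ref{def:potential} gives, for $x_1,x_2>0$,
\begin{align}
\min\{x_1,x_2\}\ge\varepsilon&\implies\Phi\le Mn,\label{eq:low}\\
\min\{x_1,x_2\}<\varepsilon&\implies Q\ge q,\label{eq:rare}\\
\min\{x_1,x_2\}<\eta&\implies\Phi\ge(M+1)n.\label{eq:high}
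\end{align}
Take $K$ from Lemma~\ref{lem:drift} for this $\eta$, and set $\gamma=\theta=q/(3K^3)$ and $n_0=\max\{2/\eta,1/\theta\}$.

Let $\tau$ be the first time at which $\min\{x_1,x_2\}<\eta$. Then $\tau\le T$, and $x_1,x_2\ge\eta-1/n>0$ up to and including time $\tau$. Define
\[
Y=\exp\bigl(\theta(\Phi-Mn)\bigr),
\]
and put $Y=0$ where $\Phi$ is undefined.

Consider a configuration with $x_1,x_2\ge\eta$. By Lemma~\ref{lem:drift}, each transition multiplies $Y$ by a factor $\mathrm{e}^u$ with $|u|\le\theta K\le1$, and for such $u$ we have $\mathrm{e}^u-1\le u+u^2$. The other two bounds of the lemma then yield
\[
\D Y\le Y\bigl(\theta\,\D\Phi+Kn\cdot\theta^2K^2\bigr)
\le\theta nY\bigl(-Q+K\gamma+K/n+\theta K^3\bigr)
\le\theta nY(q-Q).
\]
If $\min\{x_1,x_2\}<\varepsilon$, the right side is at most $0$ by~\eqref{eq:rare}. Otherwise, $Y\le1$ by~\eqref{eq:low}, and the right side is at most $\theta nq\le n$. Thus $\D Y\le n$ at all times before $\tau$.

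We have $Y(C_0)\le1$ by~\eqref{eq:low}, and $Y(C_\tau)\ge\mathrm{e}^{\theta n}$ by~\eqref{eq:high}. Since $Y\ge0$, Theorem~\ref{thm:dynkin} gives
\[
\mathrm{e}^{\theta n}\Pr[T\le t]\le\mathrm{e}^{\theta n}\Pr[\tau\le t]\le\E[Y(C_{t\wedge\tau})]\le1+nt .\qedhere
\]
\end{proof}

\subsection{Jumbled and random graphs}

For both corollaries, it remains to check that the graph is $(p,\gamma)$-mixed.

\begin{proof}[Proof of Corollary~\ref{cor:jumbled}]
The assumption on the rates implies $\varrho_1/c_1+\varrho_2/c_2<1$. Take $\gamma$ and $\theta$ from Theorem~\ref{thm:main}. For large $n$, we have $2/k\le\gamma$, so the graph is $(p,\gamma)$-mixed by Lemma~\ref{lem:jumbled}. Hence, for large $n$,
\[
\Pr\bigl[T\le\mathrm{e}^{\theta n/8}\bigr]\le\bigl(1+n\mathrm{e}^{\theta n/8}\bigr)\mathrm{e}^{-\theta n}\le2\mathrm{e}^{-\theta n/2}.
\]
As $\ln n\ge1$, the claim follows with $c_T=\theta$.
\end{proof}

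\begin{proof}[Proof of Corollary~\ref{cor:er}]
For fixed disjoint $U,W$, the number $e(U,W)$ is binomial with mean $p|U||W|\le pn^2/4$. By Theorem~\ref{thm:chernoff} and $\gamma\le1$, it deviates from its mean by more than $\gamma pn^2$ with probability at most $2\exp(-\gamma^2pn^2/2)\le2\mathrm{e}^{-2n}$. There are $3^n$ pairs $(U,W)$. Thus $G(n,p)$ is $(p,\gamma)$-mixed with the stated probability, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Fast extinction}

We use the potential that Klodt and Krejca~\cite{KK26} chose for this regime, with harmonic numbers in place of logarithms.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Letting $t\to\infty$ in Theorem~\ref{thm:dynkin} gives the additive drift bound: if $f\ge0$ and $\D f\le-\delta<0$ before a stopping time $\tau$, then $\E[\tau]\le f(C_0)/\delta$.

Let $\sigma$ be the first time at which $I_1I_2=0$, and let $\delta=\varrho_1/c_1+\varrho_2/c_2-1>0$. Put $h(m)=\sum_{\ell=1}^m1/\ell$ and $f=h(I_1)/c_1+h(I_2)/c_2$. Before $\sigma$, the rates~\eqref{eq:rates} with $\gamma=0$ give
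\[
\D f=\sum_{j=1}^2\Bigl(\frac{s_jI_j}{I_j+1}-\frac{\varrho_j}{c_j}\Bigr)\le s_1+s_2-1-\delta\le-\delta .
\]
Since $f(C_0)\in O(\ln n)$, we get $\E[\sigma]\in O(\ln n)$.

Suppose that infection $3-j$ is extinct at time $\sigma$. It never returns. From then until $T$, the group size $I_j+R_{3-j}\le n$ has drift $-\varrho_jI_j\le-\varrho_j$. By the strong Markov property and the additive drift bound, $\E[T-\sigma]\le n/\min\{\varrho_1,\varrho_2\}$. Hence $\E[T]\in O(n)$.
\end{proof}

\end{document}
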